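\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\lep}{|\ln\eps|}
\newcommand{\he}{h_{ex}}
\newcommand{\het}{h_{ex,3}}
\newcommand{\LD}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The Lawrence--Doniach Energy in Oblique Magnetic Fields of Arbitrary Strength, and Exact Flux Lock-in}
\author{Claude}
\date{Autonomous unpublished manuscript}
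\maketitle

\begin{abstract}
We consider Floquet-periodic minimizers of the Lawrence--Doniach energy with coherence length $\eps$ and layer spacing $s$. For $s=\eps^\alpha$ and oblique applied fields of size $\lep$, Alama, Bronsard and Sandier found the energy to leading order and the weak limit of the induced field. We prove one estimate for the energy and the induced field which holds for every strength and direction of the applied field $\he$, with no relation between $s$ and $\eps$, and with remainder $O(1+|\he|)$. In their regime it gives a second term in the energy and strong convergence of the field with a rate. We also locate the lower critical field of large cells up to $O(1)$, and we show that flux lock-in is exact. In a rectangular cell aligned with the field, and for any strength of the parallel component, a normal component below $\frac12\ln(s/\eps)-C$ has no effect at all on the minimizers. The lower bounds come from averaging circulations over circles and use no vortex balls.

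\medskip
\noindent{\bf Keywords:} Calculus of variations, superconductivity, layered materials, vortices.

\noindent{\bf MSC subject classification:} 35J50, 35Q56, 82D55
\end{abstract}

\section{Introduction}

In a layered superconductor the current flows in parallel planes which communicate through Josephson tunnelling. The standard description is the Lawrence--Doniach model \cite{LD}. A magnetic field can enter such a material in two ways. Its normal component creates point vortices, or ``pancakes'', in the planes. Its parallel component passes between the planes as Josephson vortices, whose cores are larger and cheaper. We ask what it costs to admit an oblique field, and when the material admits only the parallel component.

We use the setting of Alama, Bronsard and Sandier \cite{ABS}. The period cell $\Omega$ is spanned by two horizontal vectors $v_1,v_2$ and by $v_3=Le_3$. The planes lie at heights $z_n=ns$, where $s=L/N$, and $P_n$ is the part of the $n$th plane in the cell. A prime denotes horizontal components, $A'_n$ is the trace of $A'$ on the $n$th plane, and $h=\curl A$. For a constant applied field $\he$, the energy is
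\begin{align*}
\LD(u_n,A)={}&s\sum_{n=1}^N\int_{P_n}\Big[\frac12|(\nabla'-iA_n')u_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}\Big]\\
&+s\sum_{n=1}^N\int_{P_n}\frac1{2\lambda^2s^2}\Big|u_n-u_{n-1}e^{i\int_{z_{n-1}}^{z_n}A_z\,dz}\Big|^2+\frac12\int_\Omega|h-\he|^2 .
\end{align*}

\begin{defn}
The class $\HH$ consists of the $u_n\in H^1_{loc}(\RR^2;\mathbb C)$, $n\in\ZZ$, and $A\in H^1_{loc}(\RR^3;\RR^3)$ for which there are $\omega_1,\omega_2,\omega_3\in H^2_{loc}(\RR^3)$ with $A(\cdot+v_j)=A+\nabla\omega_j$ for $j=1,2,3$, and
$$u_n(\cdot+v_j)=u_ne^{i\omega_j(\cdot,z_n)}\quad(j=1,2),\qquad u_{n+N}=u_ne^{i\omega_3(\cdot,z_n)}.$$
\end{defn}

Minimizers exist \cite[Section 2]{ABS}. We write $\EE=\min_\HH\LD/|\Omega|$ and $|H|_g=(\lambda^{-2}|H'|^2+H_3^2)^{1/2}$. The main theorem of \cite{ABS} concerns the regime
\begin{equation}\label{regime}
s=\eps^\alpha,\quad 0<\alpha<1,\qquad \he=H_{ex}\lep,\qquad\eps\to0 .
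\end{equation}
It states that $\EE/\lep^2\to F(H_*)$ and $h/\lep\rightharpoonup H_*$ in $L^2$, where $H_*$ minimizes
$$F(H)=\tfrac12\big((1-\alpha)|H_3|+\alpha|H|_g+|H-H_{ex}|^2\big).$$
The other asymptotic regimes are left open there.

Set $\sigma=\lambda s$ and $a=\max(\sigma,\eps)$, and let $\ell$ be the least distance between opposite faces of $\Omega$. {\em Throughout we assume only that $\eps\le1$, $\sigma\le1$ and $\ell\ge\ell_0>0$. Constants $c,C$ depend only on $\lambda$ and $\ell_0$.} For $t\ge0$ and $H\in\RR^3$ define
\begin{gather*}
\Lambda_0(t)=\ln_+\frac{\min(1,t^{-1/2})}{\eps},\quad
\Lambda_1(t)=\ln_+\frac{\min(\sigma,t^{-1/2})}{\eps},\quad
\Lambda_2(t)=\ln_+\frac{\min(1,t^{-1/2})}{a},\\
R(H)=|H_3|+\min\big(|H'|/\lambda,\ \sigma^{-2}\big).
\end{gather*}
Our main result is the following.

\begin{thm}\label{main}
Let $\he\in\RR^3$ be arbitrary, and let $h_*$ minimize the strictly convex function
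$$G(H)=\tfrac12\Big(\Lambda_1(|\het|)\,|H_3|+\Lambda_2(|\he|_g)\,|H|_g+|H-\he|^2\Big).$$
Then the induced field $h$ of any minimizer of $\LD$ satisfies
$$\big|\EE-G(h_*)\big|+\frac1{|\Omega|}\int_\Omega|h-h_*|^2\le C\big(1+R(\he)\big).$$
\end{thm}

Consider first the regime \eqref{regime} with $H_{ex}\ne0$. The two coefficients in $G$ are then $(1-\alpha)\lep+O(1)$ and $\alpha\lep-\frac12\ln\lep+O(1)$. By uniform convexity $h_*=\lep H_*+O(\ln\lep)$, and we obtain
\begin{equation}\label{twoterm}
\begin{gathered}
\EE=F(H_*)\lep^2-\tfrac14|H_*|_g\,\lep\ln\lep+O(\lep),\\
\big\|h/\lep-H_*\big\|_{L^2(\Omega)}=O(\lep^{-1/2}).
\end{gathered}
\end{equation}
This contains the theorem of \cite{ABS}. Next let $s=\eps^\alpha$ and $\he=\eps^{-\gamma}H$, with $H\neq0$ fixed and $0<\gamma<2$. Then $G(h_*)=G(\he)+O(\lep^2)$, so that
\begin{equation}\label{power}
\EE=\tfrac12\eps^{-\gamma}\lep\Big[\big(1-\max(\alpha,\tfrac\gamma2)\big)|H_3|+(\alpha-\tfrac\gamma2)_+|H|_g\Big]+O(\eps^{-\gamma}).
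\end{equation}
At $\gamma=2\alpha$ the Josephson cores overlap, and beyond this value only the pancakes contribute a logarithm.

When $|\he'|\gg\sigma^{-2}$, the remainder in Theorem~\ref{main} contains a term $\sigma^{-2}$, which may be the dominant one. The next result identifies it when $\eps\ll\sigma$. It extends the ``transparent state'' of \cite{ABSpar} to oblique fields.

\begin{thm}\label{transp}
If $\he'\ne0$, then
\begin{multline*}
\Big|\EE-\frac1{\sigma^2}-\min_{t\in\RR}\tfrac12\Big(\Lambda_0(|\het|)|t|+(t-\het)^2\Big)\Big|\\
\le C\Big(1+|\het|+\frac{\eps^2}{\sigma^4}+\frac1{\sigma^6|\he'|^2}\Big).
\end{multline*}
\end{thm}

For small inclinations the vector $H_*$ is horizontal. This is the lock-in effect predicted in physics \cite{FV}. The result of \cite{ABS} shows that the normal flux is then $o(\lep)$, which still allows an unbounded number of pancakes in each plane. We prove that there are none, however strong the parallel field is.

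\begin{thm}\label{lock}
There is a constant $C_*$ with the following property. Suppose that $v_1\parallel e_1$, $v_2\parallel e_2$, and $\he=(h_{ex,1},0,\het)$ with $h_{ex,1}$ arbitrary and
$$|\het|\le\tfrac12\ln(\sigma/\eps)-C_*.$$
Then every minimizer satisfies
$$h_2=h_3=0,\qquad(\partial_x-iA_x)u_n=0,\qquad|u_n|\ge1-C\sqrt{\eps/\sigma}>0 .$$
The minimizers are exactly those for the parallel field $(h_{ex,1},0,0)$.
\end{thm}

The factor $\frac12$ cannot be increased. Indeed, in the regime \eqref{regime}, if $H_*\ne0$ and $|H_{ex,3}|>\frac{1-\alpha}2$, then the optimality condition for $F$ forces $H_{*,3}\ne0$.

Our last result concerns the Meissner state, in which $|u_n|=1$, $h=0$ and all currents vanish. Let $K_\eps\subset\RR^3$ be the compact convex set with support function
$$T_0(H)=\tfrac12\big(\Lambda_1(0)|H_3|+\Lambda_2(0)|H|_g\big).$$

\begin{thm}\label{hc1}
There is a constant $C_1$ such that the following hold.
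\begin{enumerate}
\item[(i)] If the ball of radius $C_1$ about $\he$ lies in $K_\eps$, every minimizer is a Meissner state.
\item[(ii)] If $\dist(\he,K_\eps)\ge C_1$ and $\ell\ge C_1(1+\lep)$, every minimizer has nonzero mean field.
\end{enumerate}
\end{thm}

For $s=\eps^\alpha$, the set $K_\eps$ is within bounded distance of $\lep K$, where $K$ is the capped cylinder of \cite{ABS}. Hence in large cells the leading order formula of \cite{ABS} for the lower critical field is correct up to $O(1)$, in every direction.

To our knowledge, \cite{ABS} is the only earlier work on this limit for oblique fields. Fields normal or parallel to the planes are treated in \cite{ABSpar}. For normal fields in bounded domains, Bauman and Peng \cite{BP} found the leading term of the energy when $\lep\ll|\he|\ll\eps^{-2}$, and Peng \cite{Peng} proved $\Gamma$-convergence when $|\he|\sim\lep$. Bauman and Peng ask what happens for other directions, and Theorem~\ref{main} answers the periodic version of that question. Lock-in in the different limit $\lambda\to\infty$, with $s$ and $\eps$ fixed, is attributed in \cite{ABS} to Bauman and Xie. For the Ginzburg--Landau model, the term of order $|\he|$ is known in two dimensions \cite{SS2}. In three dimensions, see \cite{Ka} for intermediate fields and \cite{Ro} for the first critical field.

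Some questions remain open. We do not identify the coefficient of the remainder. Consequently we give no leading constant in the crossover ranges where no large logarithm is present, such as $H_3=0$, $\gamma=2\alpha$ in \eqref{power}. We also do not treat bounded samples or the limit $\lambda\to\infty$.

The lower bound of \cite{ABS} applies the vortex ball construction \cite{SS} in the planes, removes the balls, and applies it again on tilted slices. We use instead the fact that the circulation of the phase around a circle is quantized, and we average over all centers and radii. This is modelled on the decomposition of Coulomb kernels into indicator functions of balls, due to Fefferman and de la Llave \cite{FL} (see also \cite{HS}). The averaging produces a test field with which we complete the square in the kinetic energy, as Serfaty and Tice \cite{ST} did with a field built from vortex balls. Horizontal circles of radius less than $\sigma$ give one test field, and larger circles orthogonal to the mean field give another. The two are almost orthogonal, so their contributions add and nothing has to be removed. From \cite{ABS} we borrow the interpolation between the planes and, in the upper bound, the sampling of a tilted lattice on shifted planes.

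Section 2 contains notation and three elementary lemmas. The upper bound is proved in Section 3. Section 4 contains the lower bound and the proofs of Theorems~\ref{main} and~\ref{transp}. Theorems~\ref{lock} and~\ref{hc1} are proved in Section 5.

\section{Preliminary results}

We replace $z$ by $\lambda z$ and $A_z$ by $A_z/\lambda$, keeping the same letters. The planes are now at $z_n=n\sigma$, and $\curl A=b:=(h'/\lambda,h_3)$, so that $|b|=|h|_g$. We continue to write $h$ for the physical field. Put $\rho_n=|u_n|$ and
$$D_n=(\nabla'-iA_n')u_n,\qquad \delta_n=\frac1\sigma\Big(u_n-u_{n-1}e^{i\int_{z_{n-1}}^{z_n}A_z}\Big),\qquad V_n=\frac{(1-\rho_n^2)^2}{4\eps^2}.$$
The mean of a periodic function, over the cell or over $P_1\cup\dots\cup P_N$, is denoted by $\av f$. We set $\|f\|_p=\av{|f|^p}^{1/p}$, $\bar h=\av h$ and $\bar b=\av b$. The real scalar product of complex vectors is $(\cdot,\cdot)$. Then
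\begin{equation}\label{split}
\frac{\LD}{|\Omega|}=\FF+\frac12|\bar h-\he|^2,\qquad\FF:=\av{\tfrac12|D|^2+\tfrac12|\delta|^2+V}+\tfrac12\|h-\bar h\|_2^2 .
\end{equation}
Replacing $u_n$ by $u_n/\max(1,\rho_n)$ increases no term of $\FF$, and it strictly decreases $\av V$ unless $\rho\le1$. So minimizers have $\rho\le1$, and we may assume this in all lower bounds.

We shall compare $\FF$ with $\Phi(\bar h)$, where
$$\Phi(H)=\tfrac12|H_3|\,\Lambda_1(|H_3|)+\tfrac12|H|_g\,\Lambda_2(|H|_g).$$
Note that
\begin{equation}\label{Rbounds}
\min(|H|_g,a^{-2})\le\min(|H|_g,\sigma^{-2})\le R(H)\le2|H|_g,\qquad\Lambda_2(t)=0\ \text{ for }t\ge a^{-2}.
\end{equation}

\begin{lem}\label{logs}
Let $\Lambda$ be one of $\Lambda_0,\Lambda_1,\Lambda_2$, let $t,t'\ge0$, and let $\vartheta>0$. Then
$$-C_\vartheta(1+t')-\vartheta(t-t')_+^2\le t\Lambda(t)-t\Lambda(t')\le t'/2 .$$
\end{lem}

\begin{proof}
The function $\Lambda$ is nonincreasing, constant on $[0,1]$, and $\frac12$-Lipschitz in $\ln t$. The upper bound follows from $t\ln_+(t'/t)\le t'$. With $T=\max(1,t')$ we have $t\Lambda(t')-t\Lambda(t)\le\frac t2\ln_+(t/T)$. If $t\le2T$, this is at most $T$. Otherwise $t\le2(t-t')$, and we use $\frac t2\ln t\le\frac\vartheta4t^2+C_\vartheta$.
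\end{proof}

Circles will be used in two settings.
\begin{itemize}
\item[(S)] Functions are defined on $\RR^3$, and $\nu$ is any unit vector.
\item[(P)] Functions are defined on the planes, vectors and gradients are horizontal, and $\nu=\pm e_3$.
\end{itemize}
Let $\gamma_r$ be the circle of radius $r$ about the origin in $\nu^\perp$, oriented by $\nu$, with unit tangent $\mathbf t$. For a vector field $f$ put
$$\mathcal C_rf(x)=\oint_{\gamma_r}f(x+y)\cdot\mathbf t(y)\,dl(y).$$

\begin{lem}\label{bessel}
In both settings, a periodic field $f\in L^2$ satisfies $\av{\mathcal C_rf}=0$ and
$$\int_0^\infty\|\mathcal C_rf\|_2^2\,\frac{dr}{r^3}\le2\pi^2\|f\|_2^2 .$$
\end{lem}

\begin{proof}
The operator $\mathcal C_r$ is a Fourier multiplier. Its symbol $\oint_{\gamma_r}e^{ik\cdot y}\mathbf t\,dl$ has length $2\pi r|J_1(r|k_\perp|)|$, where $k_\perp$ is the projection of $k$ on $\nu^\perp$ and $J_1$ is the Bessel function. Use $J_1(0)=0$, $\int_0^\infty J_1(t)^2\,dt/t=\frac12$, and Parseval's identity.
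\end{proof}

\begin{lem}\label{flux}
In both settings $\mathcal C_rA$ is periodic, has mean $\pi r^2\nu\cdot\bar b$, and satisfies
\begin{equation}\label{fluxest}
\|\mathcal C_rA-\pi r^2\nu\cdot\bar b\|_2\le C\beta r^{3/2}\qquad(0<r\le1)
\end{equation}
with $\beta=\|h-\bar h\|_2$. For a minimizer, in setting (P), one may take $\beta=\|h_3-\bar h_3\|_2$.
\end{lem}

\begin{proof}
In setting (S) this follows from Stokes' theorem and Minkowski's inequality.

In setting (P), write $A=\frac12\bar b\times x+A_0+\nabla\varphi$ with $A_0\in H^1_{loc}$ periodic. Let $\hat b(k,z)$ be the horizontal Fourier coefficients of $b-\bar b$. Expressing $\hat b_3$ through $A_0$ shows that it is continuous in $z$ and vanishes for $k=0$. Since $\operatorname{div}b=0$, we have $|\partial_z\hat b_3|\le|k||\hat b'|$. Hence
\begin{equation}\label{trace}
|\hat b_3(k,z_n)|^2\le C(1+\sigma|k|)\,\frac1\sigma\int_{z_{n-1}}^{z_n}|\hat b(k,z)|^2dz .
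\end{equation}
On the $n$th plane, the function in \eqref{fluxest} has Fourier coefficients $\pm\hat b_3(k,z_n)\phi_r(k)$, where $\phi_r$ is the Fourier transform of the indicator of a disc of radius $r$. Since $|\phi_r(k)|\le Cr^2(1+r|k|)^{-3/2}$, we have $|\phi_r(k)|^2(1+\sigma|k|)\le Cr^3$. Summing over $k$ and averaging over $n$ gives \eqref{fluxest}.

For a minimizer we return to the original variables. Horizontal variations of $A$ supported between the planes affect only the magnetic term. So $\partial_zh'=\nabla'h_3$ in each gap, and with $\operatorname{div}h=0$ this makes $h_3$ harmonic there. A solution of $f''=|k|^2f$ on an interval of length $d\le1/|k|$ satisfies $\sup|f|^2\le Cd^{-1}\int|f|^2$. Taking $d=\min(s,1/|k|)$, we get \eqref{trace} with $\hat b_3$ in place of $\hat b$ on the right.
\end{proof}

\section{Upper bound}

\begin{prop}\label{upper}
Let $H\in\RR^3$. There are configurations in $\HH$ with each of the following sets of properties. In both cases $\bar h_3$ is a nonnegative multiple of $H_3$.
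\begin{enumerate}
\item[(a)] $|\bar h-H|^2\le C\ell^{-2}R(H)$ and $\FF\le\Phi(\bar h)+CR(H)$.
\item[(b)] $|\bar h'-H'|\le C\ell^{-2}$, $|\bar h_3-H_3|^2\le C\ell^{-2}|H_3|$, and
$$\FF\le\tfrac12|\bar h_3|\Lambda_0(|\bar h_3|)+\sigma^{-2}+C(1+|H_3|).$$
\end{enumerate}
\end{prop}

Let $b^0=(H'/\lambda,H_3)$. Below, $C_0$ is a large constant and $c_0$ a small one.

\begin{proof}[Step 1, a periodic lattice of lines]
Suppose that $\ell^2|b^0|\ge C_0$. Choose orthogonal vectors $k_1^0,k_2^0$ of equal length, with $k^0_1$ horizontal and $2\pi k_1^0\times k_2^0=b^0$. The dual lattice $\{k:k\cdot v_j\in\ZZ,\ j=1,2,3\}$ is generated by two horizontal vectors and one vertical vector, all of length at most $C/\ell$. Round $k_j^0$ to a vector $k_j$ of this lattice with $|k_j-k_j^0|\le C/\ell$, keeping horizontal vectors horizontal. If the horizontal part of $k_2^0$ is shorter than a large fixed multiple of $1/\ell$, round that part to zero.

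Put $\bar b=2\pi k_1\times k_2$ and $m=|\bar b|$. For $C_0$ large,
$$|\bar b-b^0|^2\le C\ell^{-2}|b^0|,\qquad\tfrac12|b^0|\le m\le2|b^0|.$$
Moreover $\bar b_3$ is a nonnegative multiple of $b^0_3$. Indeed, the horizontal parts of $k_1,k_2$ are either nearly orthogonal with the original orientation, or the second one vanishes.

The lattice $\Gamma=\{x\in\bar b^\perp:k_1\cdot x,\ k_2\cdot x\in\ZZ\}$ is nearly square, and its cell has area $2\pi/m$. It contains the projections of $v_1,v_2,v_3$ on $\bar b^\perp$. After a rotation about $e_3$ we may write $\bar b=m(\cos\theta,0,\sin\theta)$. On $\bar b^\perp$ we use the coordinates
$$p=x\sin\theta-z\cos\theta,\qquad q=y,\qquad\zeta=p+iq,$$
and we set $\tau=|\sin\theta|=|\bar b_3|/m$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 2, the reference configuration]
Let $r_*=\min(10,\frac12m^{-1/2})$. The discs of radius $r_*$ about the points of $\Gamma$ are disjoint. We define a $\Gamma$-periodic field $j$ in the $\zeta$-plane as follows.
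\begin{itemize}
\item If $r_*<10$, then $j=\nabla^\perp f$, where $f$ is periodic and $\Delta f=2\pi\sum_{\Gamma}\delta_\xi-m$.
\item If $r_*=10$, then $j=(1-|\zeta|^2/r_*^2)\,\zeta^\perp/|\zeta|^2$ in the disc about $0$, periodically repeated, and $j=0$ outside the discs.
\end{itemize}
In both cases $2\pi\sum_\Gamma\delta_\xi-\curl j$ is a bounded periodic function of mean $m$. We write it as $\curl B$, with $B\in W^{1,4}_{loc}$. Then $j+B$ is the phase gradient of a unimodular function $v$ on $\RR^2\setminus\Gamma$, and $(v,B)$ is $\Gamma$-periodic up to gauge. By scaling in the first case and by inspection in the second,
\begin{equation}\label{ref}
\begin{gathered}
\Big|j-\frac{\zeta^\perp}{|\zeta|^2}\Big|\le\frac C{r_*}\ \text{ for }|\zeta|<r_*,\qquad\int_{\text{cell}\setminus\text{disc}}|j|^2\le C,\\
\av{|j|}\le C\sqrt m,\qquad\av{|\curl B-m|^2}\le Cm .
\end{gathered}
\end{equation}
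If $r_*\ge10\eps$, the function $U_\eps=\min(1,\dist(\zeta,\Gamma)/\eps)\,v$ therefore satisfies
\begin{equation}\label{Ueps}
\av{\tfrac12|(\nabla-iB)U_\eps|^2+\tfrac1{4\eps^2}(1-|U_\eps|^2)^2}\le\tfrac m2\Lambda_0(m)+Cm .
\end{equation}
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3, staircase vortices]
We prove (a) when $|b^0|\le c_0a^{-2}$. If $\ell^2|b^0|<C_0$, the Meissner state will do. Otherwise we use Steps 1 and 2, with $c_0$ so small that $r_*\ge10a$ and $m\le a^{-2}$.

Let $A=B_1\nabla p+B_2\nabla q$. Its curl has mean $\bar b$, and $\|h-\bar h\|_2^2\le Cm$. Given a function $U(\zeta)$ with the periodicity of $v$, and $t\in(0,\sigma)$, let $u_n$ be the restriction of $U$ to the plane $z=z_n+t$, and translate $A$ accordingly. For the functions $U$ below this defines an element of $\HH$ for almost every $t$. It suffices to bound the mean of $\FF$ over $t$.

Write $\partial^B=\partial-iB$. The mean over $t$ of $\av{\frac12|D|^2+V}$ is the mean over the $\zeta$-plane of
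\begin{equation}\label{dens}
\tfrac12\tau^2|\partial^B_pU|^2+\tfrac12|\partial^B_qU|^2+\tfrac1{4\eps^2}(1-|U|^2)^2 .
\end{equation}
By Jensen's inequality, $|\delta_n|^2$ is at most the mean of $(1-\tau^2)|\partial_p^BU|^2$ along the vertical segment joining the two planes, provided $U$ is absolutely continuous on it. If $\sigma\le\eps$, we take $U=U_\eps$ and conclude by \eqref{Ueps}, since then $\Lambda_2=\Lambda_0$.

Let $\eps<\sigma$. We take $U=v$, except in the rectangle $Q=\{|p|\le\sigma,\ |q|\le2\sigma\}$ and its translates by $\Gamma$. In $Q$ we have $v=e^{i\psi}\zeta/|\zeta|$ with $|\nabla\psi-B|\le C/\sigma$. There we set
$$U=e^{i\psi}\frac{\tilde\zeta}{\max(|\tilde\zeta|,\eps)},\qquad\tilde\zeta=\Pi+iq,\qquad\Pi=p+\min\Big(1,2-\frac{|q|}\sigma\Big)\big(\Pi_0(p)-p\big),$$
where $\Pi_0(p)=\sgn(p)\min(|p|/\tau,\sigma)$. If $\tau=0$, this means $\Pi_0=\sigma\sgn p$, and the jump at $p=0$ is harmless because $p$ is constant on each plane.

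We have $U=v$ on $\partial Q$, together with $\tau|\partial_p\Pi|\le1$ and $|\partial_q\Pi|\le1$. Outside $Q_0=\{|p|\le\tau\sigma,\ |q|\le\sigma\}$ we have $|\tilde\zeta|\ge\sigma$, so \eqref{dens} is at most $C\sigma^{-2}$ on $Q\setminus Q_0$. On $Q_0$, the substitution $p=\tau\Pi$ turns \eqref{dens} into the energy density of an isotropic vortex on a square of side $2\sigma$. Hence the integral of \eqref{dens} over $Q$ is at most $\pi\tau\ln(\sigma/\eps)+C$.

For vertical segments whose projection meets a translate of $Q$ we use $|\delta_n|\le2/\sigma$. Their endpoints project into a set of area $C\sigma^2$ per cell, so they contribute at most $C$ per cell. The remaining contributions add up to at most
$$\frac12\int_{\text{cell}\setminus Q}|j|^2\le\pi\ln(r_*/\sigma)+C$$
per cell. Dividing by the area $2\pi/m$ of the cell, we find $t$ such that
$$\FF\le\frac{|\bar b_3|}2\ln\frac\sigma\eps+\frac m2\ln\frac{r_*}\sigma+Cm\le\Phi(\bar h)+CR(H).$$
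\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 4, decoupled planes and conclusion]
We prove (b). If $|H_3|\ge c_0\eps^{-2}$, take the normal state $u_n=0$, $A=\frac12b^0\times x$, for which $\FF=1/(4\eps^2)$. Suppose that $|H_3|<c_0\eps^{-2}$. If $\ell^2|H_3|\ge C_0$, apply Steps 1 and 2 to $(0,0,H_3)$. This gives a vertical lattice and a pair $(U,B)=(U_\eps,B)$ depending on $x'=(x,y)$ only. If $\ell^2|H_3|<C_0$, let $U=1$ and $B=0$.

Let $\Gamma^*=\{k\in\RR^2:k\cdot v_1,\ k\cdot v_2\in2\pi\ZZ\}$. Choose $\bar b'$ within $C\ell^{-2}$ of $H'/\lambda$ so that $\kappa=(-\bar b_2,\bar b_1)$ satisfies $N\sigma\kappa\in\Gamma^*$. Choose $c_n\in n\sigma\kappa+\Gamma^*$ with $|c_n|\le C/\ell$ and $c_{n+N}=c_n$. Set
$$A=B+(\kappa\cdot x')e_3,\qquad u_n=Ue^{i(c_n\cdot x'+\vartheta_n)}.$$
Starting from $\vartheta_0=0$, pick $\vartheta_1,\dots,\vartheta_N$ in turn so that the cross term in $\int_{P_n}|\delta_n|^2$ is nonpositive. Extend by $\vartheta_{n+N}=\vartheta_n+\vartheta_N$. This configuration lies in $\HH$, and $\frac12\|\delta\|_2^2\le\sigma^{-2}$. By \eqref{ref}, the vectors $c_n$ add at most $C(1+|H_3|)$ to the energy. Now \eqref{Ueps} gives (b).

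It remains to prove (a) when $|b^0|>c_0a^{-2}$. Then $R(H)\ge c_0a^{-2}$ by \eqref{Rbounds}. If $a=\eps$, use the normal state. If $a=\sigma$, use (b) and the inequality
$$t\Lambda_0(t)\le t\Lambda_1(t)+t\ln_+\frac1{\sigma\sqrt t}\le t\Lambda_1(t)+\sigma^{-2}.\qedhere$$
\end{proof}

\section{Lower bound}

\begin{prop}\label{lower}
Every configuration in $\HH$ satisfies
\begin{align}
\FF&\ge\Phi(\bar h)-CR(\bar h)+\tfrac14\|h-\bar h\|_2^2,\label{lowa}\\
\FF&\ge\tfrac12|\bar h_3|\Lambda_0(|\bar h_3|)-C|\bar h_3|+\Big(\frac1{\sigma^2}-\frac{C\eps^2}{\sigma^4}-\frac C{\sigma^6|\bar h'|^2}\Big)_+ .\label{lowb}
\end{align}
\end{prop}

The last term of \eqref{lowb} is read as $0$ if $\bar h'=0$.

\subsection{A test field}

Put $\mu(\rho)=\min(4,\rho^{-2})$ and $\nabla_A=\nabla-iA$. For $0\le\rho\le1$,
\begin{equation}\label{mu}
\rho\mu(\rho)\le2,\qquad\rho^2\mu(\rho)^2\le1+4(1-\rho^2).
\end{equation}

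\begin{lem}\label{test}
In setting (S) or (P), let $w\in H^1_{loc}$ be Floquet-periodic together with $A$, with $\rho=|w|\le1$. Suppose that $m=\nu\cdot\bar b\ge0$, that $0<r_0<r_1\le\min(1,m^{-1/2})$, and that \eqref{fluxest} holds. Then there is a real periodic vector field $X$ with
\begin{equation}\label{Xb}
\|X\|_1\le Cmr_1,\quad\|X\|_2^2\le m\ln\frac{r_1}{r_0},\quad\|X\|_4^2\le\frac{C\sqrt m}{r_0},\quad\|X\|_\infty\le\frac2{r_0},
\end{equation}
such that $W=i\mu(\rho)wX$ satisfies $|W|\le2|X|$ and
\begin{multline}\label{testineq}
\av{(W,\nabla_Aw)}-\tfrac12\|W\|_2^2\ge\frac m2\ln\frac{r_1}{r_0}-C(m+\beta\sqrt m)\\
-C\av{(1-\rho^2)|X|^2}-C\av{\one_{\{\rho\le3/4\}}\Big(\frac1{r_0^2}+\frac{|\nabla\rho|}{r_0}\Big)}.
\end{multline}
\end{lem}

\begin{proof}
Let $j=\mu(\rho)(iw,\nabla_Aw)$ and $Y_r=\mathcal C_r(j+A)$. By Lemmas~\ref{bessel} and~\ref{flux}, $\av{Y_r}=\pi r^2m$.

For each $r$, the restriction of $w$ to almost every circle $x+\gamma_r$ is in $H^1$. If $\rho\ge\frac12$ on such a circle, then $j+A$ is the phase gradient of $w$ there, and $Y_r(x)\in2\pi\ZZ$. Otherwise, either $\rho\le\frac34$ on the whole circle, or $\oint\one_{\{\rho\le3/4\}}|\nabla\rho|\ge\frac14$. Hence the proportion $p_r$ of centers with $Y_r\notin2\pi\ZZ$ satisfies
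\begin{equation}\label{pr}
p_r\le\av{\one_{\{\rho\le3/4\}}\big(1+8\pi r|\nabla\rho|\big)}.
\end{equation}

Let $S_r=\{Y_r\ge2\pi\}$ and $\xi_r=\theta_r\one_{S_r}$, where $\theta_r$ is the largest number in $[0,1]$ for which $\av{\xi_r}\le mr^2/2$. We claim that
\begin{equation}\label{quant}
\av{\xi_rY_r}\ge\pi mr^2-2\pi p_r .
\end{equation}
If $\theta_r<1$, the left side is at least $2\pi\av{\xi_r}=\pi mr^2$. If $\theta_r=1$, it equals $\av{Y_r}-\av{Y_r\one_{\{Y_r<2\pi\}}}$, and the set $\{0<Y_r<2\pi\}$ has proportion at most $p_r$. This proves \eqref{quant}.

Define
$$X(x)=\frac1\pi\int_{r_0}^{r_1}\oint_{\gamma_r}\xi_r(x-y)\,\mathbf t(y)\,dl(y)\,\frac{dr}{r^3}.$$
Then $\av{X\cdot f}=\frac1\pi\int_{r_0}^{r_1}\av{\xi_r\,\mathcal C_rf}r^{-3}dr$ for periodic $f$. By Lemma~\ref{bessel} and duality,
\begin{equation}\label{X2}
\|X\|_2^2\le2\int_{r_0}^{r_1}\av{\xi_r^2}\frac{dr}{r^3}.
\end{equation}
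Since $\|\xi_r\|_p\le(mr^2/2)^{1/p}$, this gives the second bound in \eqref{Xb}. The others follow from $\|X\|_p\le2\int_{r_0}^{r_1}\|\xi_r\|_p\,r^{-2}dr$.

Next, $\xi_r^2\le\xi_rY_r/(2\pi)$. So \eqref{X2} gives
$$\av{X\cdot j}-\tfrac12\|X\|_2^2\ge\int_{r_0}^{r_1}\Big(\frac1{2\pi}\av{\xi_rY_r}-\frac1\pi\av{\xi_r\,\mathcal C_rA}\Big)\frac{dr}{r^3}.$$
By \eqref{fluxest}, $\av{\xi_r\,\mathcal C_rA}\le Cm^2r^4+C\beta\sqrt m\,r^{5/2}$. Using \eqref{quant} and $mr_1^2\le1$, we obtain
$$\av{X\cdot j}-\tfrac12\|X\|_2^2\ge\frac m2\ln\frac{r_1}{r_0}-C(m+\beta\sqrt m)-\int_{r_0}^{r_1}p_r\frac{dr}{r^3}.$$
Finally, $(W,\nabla_Aw)=X\cdot j$ and $|W|=\rho\mu(\rho)|X|$. Thus \eqref{mu} and \eqref{pr} give \eqref{testineq}.
\end{proof}

\subsection{The planes}

\begin{lem}\label{planes}
Let $m_1=|\bar h_3|$, $r_1\le\min(1,m_1^{-1/2})$, $M\ge16$ and $\eta\in[0,\frac14]$. Let $\beta$ be as in Lemma~\ref{flux}. There is a real periodic horizontal field $X^1$ on the planes, with $\|X^1\|_1\le Cm_1r_1$, such that $W^1=i\mu(\rho)uX^1$ satisfies
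\begin{align*}
I_1&:=\av{(W^1,D)}-\tfrac12\|W^1\|_2^2\\
&\ge\frac{m_1}2\ln_+\frac{r_1}\eps-Cm_1\Big(\ln M+\eta\ln_+\frac{r_1}\eps\Big)-C\beta\sqrt{m_1}\\
&\qquad-\frac CM\av{\one_{\{\rho\le1-\eta\}}V+\one_{\{\rho\le3/4\}}\frac{|D-W^1|}\eps}.
\end{align*}
The constants do not depend on $M$ or $\eta$.
\end{lem}

\begin{proof}
If $r_1\le M\eps$, take $X^1=0$. Otherwise apply Lemma~\ref{test} in setting (P), with $w=u$, $m=m_1$ and $r_0=M\eps$. We have $1-\rho^2\le2\eta+2\eps\sqrt V\,\one_{\{\rho\le1-\eta\}}$, so \eqref{Xb} gives
$$\av{(1-\rho^2)|X^1|^2}\le2\eta m_1\ln\frac{r_1}\eps+\frac CM\sqrt{m_1}\av{\one_{\{\rho\le1-\eta\}}V}^{1/2}.$$
On $\{\rho\le\frac34\}$ we have $\eps^{-2}\le CV$. Also $|\nabla'\rho|\le|D-W^1|$, because $D-W^1$ is the covariant derivative of $u$ for the real potential $A'+\mu(\rho)X^1$. Insert these bounds in \eqref{testineq}.
\end{proof}

We shall use this lemma together with the following observation. Since $\eps^{-2}\le CV$ on $\{\rho\le\frac34\}$, any field $\widehat W$ with $|\widehat W|\le1/\eps$ satisfies
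\begin{equation}\label{absorb}
\one_{\{\rho\le3/4\}}\frac{|D-W^1|}\eps\le C\,\one_{\{\rho\le3/4\}}\big(|D-W^1-\widehat W|^2+V\big).
\end{equation}

\subsection{Adding the two scales}

\begin{proof}[Proof of \eqref{lowa}]
Let $M\ge16$, to be fixed at the end. Constants that depend on $M$ are written $C_M$. Take $X^1,W^1$ from Lemma~\ref{planes}, with $r_1=\min(\sigma,m_1^{-1/2})$ and $\eta=0$. In particular $\|W^1\|_1\le C\sigma m_1$.

\smallskip\noindent{\em Interpolation.} As in \cite{ABS}, for $z=z_{n-1}+t\sigma$ with $0\le t\le1$, set
$$\Psi=t\,\mathsf U_nu_n+(1-t)\,\mathsf U_{n-1}u_{n-1},\qquad\mathsf U_k=\exp\Big(i\int_{z_k}^zA_z\,dz'\Big).$$
Then $\Psi\in H^1_{loc}$ is Floquet-periodic and $|\Psi|\le1$. Direct computation gives
\begin{gather}
(\partial_z-iA_z)\Psi=\mathsf U_n\delta_n,\qquad(\nabla'-iA')\Psi=t\,\mathsf U_nD_n+(1-t)\mathsf U_{n-1}D_{n-1}+f,\label{dPsi}\\
1-|\Psi|^2=t(1-\rho_n^2)+(1-t)(1-\rho_{n-1}^2)+t(1-t)\sigma^2|\delta_n|^2 .\label{modPsi}
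\end{gather}
The error $f$ comes from the integrals of $\nabla'A_z-\partial_zA'$, and $|f|\le\int_{z_{n-1}}^{z_n}|b|\,dz$. With $m_2=|\bar b|$ we thus have
\begin{equation}\label{ferr}
|f|\le\sigma m_2+f_1,\qquad\|f_1\|_2\le C\sigma\|h-\bar h\|_2 .
\end{equation}

\smallskip\noindent{\em The second test field.} Let $r_2=\min(1,m_2^{-1/2})$. If $m_2=0$ or $r_2\le Ma$, put $X^2=W^2=0$. Otherwise take $X^2,W^2$ from Lemma~\ref{test} in setting (S), with $w=\Psi$, $\nu=\bar b/m_2$, and radii $Ma$ and $r_2$. Transfer $W^2$ to the planes by
$$\widehat W_n=\frac1\sigma\int_{z_{n-1}}^{z_{n+1}}\Big(1-\frac{|z-z_n|}\sigma\Big)\overline{\mathsf U_n}\,(W^2)'\,dz,\qquad\widehat W^z_n=\frac1\sigma\int_{z_{n-1}}^{z_n}\overline{\mathsf U_n}\,W^2_z\,dz .$$
By \eqref{dPsi} and Jensen's inequality,
\begin{equation}\label{hat}
\begin{gathered}
\big\langle(\widehat W,D)+(\widehat W^z,\delta)\big\rangle=\av{(W^2,\nabla_A\Psi-f)},\qquad\|\widehat W\|_2^2+\|\widehat W^z\|_2^2\le\|W^2\|_2^2,\\
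|\widehat W|,\ |\widehat W^z|\le\frac4{Ma},\qquad\|\widehat W^z\|_4\le2\|X^2\|_4 .
\end{gathered}
\end{equation}
Completing the squares in $\FF$ gives the identity
\begin{equation}\label{square}
\FF=E+\tfrac14\|h-\bar h\|_2^2+I_1+I_2-\big\langle(W^1,\widehat W)\big\rangle,
\end{equation}
where
\begin{align*}
E&=\tfrac12\|D-W^1-\widehat W\|_2^2+\tfrac12\|\delta-\widehat W^z\|_2^2+\av V+\tfrac14\|h-\bar h\|_2^2,\\
I_2&=\big\langle(\widehat W,D)+(\widehat W^z,\delta)\big\rangle-\tfrac12\|\widehat W\|_2^2-\tfrac12\|\widehat W^z\|_2^2 .
\end{align*}
The two test fields interact only through the last term of \eqref{square}, and
\begin{equation}\label{cross}
\big|\big\langle(W^1,\widehat W)\big\rangle\big|\le\|W^1\|_1\|\widehat W\|_\infty\le Cm_1 .
\end{equation}
By Lemma~\ref{planes}, \eqref{absorb} and $\beta\le2\sqrt E$,
\begin{equation}\label{I1}
I_1\ge\tfrac12m_1\Lambda_1(m_1)-C_Mm_1-CE/M .
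\end{equation}
We claim that
\begin{equation}\label{I2}
I_2\ge\tfrac12m_2\Lambda_2(m_2)-C_MR(\bar h)-CE/M .
\end{equation}
Given the claim, we insert \eqref{cross}--\eqref{I2} in \eqref{square} and fix $M$ so large that $E$ absorbs the terms $CE/M$. This proves \eqref{lowa}.

\smallskip\noindent{\em Proof of the claim.} If we chose $X^2=0$, then $m_2\Lambda_2(m_2)\le R(\bar h)\ln M$ by \eqref{Rbounds}, and we are done. Otherwise $\sigma\le a\le r_2$, so that $m_2\le a^{-2}$ and $m_2\le R(\bar h)$. By \eqref{hat}, $I_2$ is at least the left side of \eqref{testineq} for $\Psi$, minus $\av{|W^2||f|}$. There are three errors to estimate.

First, by \eqref{Xb} and \eqref{ferr},
$$\av{|W^2||f|}\le C\sigma m_2^2r_2+C\sigma\sqrt{m_2\ln(1/a)}\sqrt E\le Cm_2+C\sqrt{m_2E}.$$
This and the term $\beta\sqrt{m_2}$ in \eqref{testineq} are at most $C_Mm_2+E/M$.

Second, \eqref{modPsi} gives
\begin{equation}\label{mod2}
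1-|\Psi|^2\le(1-\rho_n^2)+(1-\rho_{n-1}^2)+\sigma^2|\delta_n-\widehat W^z_n|^2+\sigma^2|\widehat W_n^z|^2 .
\end{equation}
Hence, by \eqref{hat} and \eqref{Xb},
$$\av{(1-|\Psi|^2)|X^2|^2}\le C\big(\eps\sqrt E\,\|X^2\|_4^2+\sigma^2E\|X^2\|_\infty^2+\sigma^2\|X^2\|_4^4\big)\le\frac CM(m_2+E).$$

Third, let $Z=\{|\Psi|\le\frac34\}$. On $Z$ the left side of \eqref{mod2} is at least $\frac7{16}$, while its last term is at most $\frac1{16}$. So one of the other three terms is at least $\frac18$, and Chebyshev's inequality gives
$$\av{\one_Z}\le Ca^2E .$$
Now use $|\nabla|\Psi||\le|D_n|+|D_{n-1}|+|\delta_n|+|f|$, and split the right side into three parts:
\begin{itemize}
\item the terms $D-W^1-\widehat W$, $\delta-\widehat W^z$ and $f_1$, whose $L^2$ norms are at most $C\sqrt E$;
\item the terms $\widehat W$, $\widehat W^z$ and $\sigma m_2$, which are bounded by $C/a$;
\item the term $W^1$, whose $L^1$ norm is at most $C\sigma m_1$.
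\end{itemize}
We get $\av{\one_Z|\nabla|\Psi||}\le CaE+C\sigma m_1$. Therefore
$$\av{\one_Z\Big(\frac1{(Ma)^2}+\frac{|\nabla|\Psi||}{Ma}\Big)}\le\frac CM(E+m_1).$$
These three estimates and \eqref{testineq} prove \eqref{I2}.
\end{proof}

\begin{proof}[Proof of \eqref{lowb}]
Apply Lemma~\ref{planes} with $r_1=\min(1,m_1^{-1/2})$ and $\eta=0$. Then $\|W^1\|_1\le C\sqrt{m_1}$. Put $E'=\frac12\|D-W^1\|_2^2+\av V+\frac12\|h-\bar h\|_2^2$. Using \eqref{absorb} with $\widehat W=0$ and fixing $M$ large, we get
$$\FF=E'+I_1+\tfrac12\|\delta\|_2^2\ge\tfrac12m_1\Lambda_0(m_1)-Cm_1+\tfrac12E'+\tfrac12\|\delta\|_2^2 .$$
This proves \eqref{lowb} when its last term vanishes.

In general, $\frac12\|\delta\|_2^2=\sigma^{-2}(\av{\rho^2}-\operatorname{Re}\av\Theta)$, where $\Theta_n=\bar u_nu_{n-1}\exp(i\int_{z_{n-1}}^{z_n}A_z)$ is periodic. We have
$$\Big|\nabla'\Theta_n-i\Theta_n\int_{z_{n-1}}^{z_n}(-b_2,b_1)\,dz\Big|\le|D_n|+|D_{n-1}| .$$
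Since $\av{\nabla'\Theta}=0$, it follows that
$$\sigma|\bar b'|\,|\av\Theta|\le2\|D\|_1+\sigma\|b-\bar b\|_1\le C\sqrt{E'+m_1}.$$
Also $\av{1-\rho^2}\le2\eps\sqrt{E'}$. By Young's inequality,
$$\tfrac12\|\delta\|_2^2\ge\sigma^{-2}-\tfrac12(E'+m_1)-C\eps^2\sigma^{-4}-C\sigma^{-6}|\bar h'|^{-2}.\qedhere$$
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{transp}}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $G(H)=T(H)+\frac12|H-\he|^2$, where $T(H)=\frac12(L_1|H_3|+L_2|H|_g)$, with $L_1=\Lambda_1(|\het|)$ and $L_2=\Lambda_2(|\he|_g)$. Put $R_{ex}=R(\he)$. By \eqref{Rbounds}, either $L_2=0$ or $|\he|_g\le R_{ex}$.

The function $T$ is nondecreasing in each $|H_i|$. Hence $|h_{*,i}|\le|h_{ex,i}|$ for each $i$, and $R(h_*)\le R_{ex}$. By convexity, $G(H)\ge G(h_*)+\frac12|H-h_*|^2$.

\smallskip\noindent{\em Lower bound.} We have $R(H)\le R_{ex}+C|H-h_*|$. Both $(|H_3|-|\het|)_+$ and $(|H|_g-|\he|_g)_+$ are at most $C|H-h_*|$. Apply Lemma~\ref{logs} to $\Lambda_1$, and also to $\Lambda_2$ if $L_2\ne0$. With the constant of \eqref{lowa} on the left, this gives
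$$\Phi(H)-CR(H)\ge T(H)-C'(1+R_{ex})-\tfrac14|H-h_*|^2 .$$
By \eqref{split} and \eqref{lowa}, a minimizer therefore satisfies
\begin{equation}\label{finlow}
\EE\ge G(h_*)+\tfrac14\|h-h_*\|_2^2-C(1+R_{ex}).
\end{equation}

\smallskip\noindent{\em Upper bound.} If $h_*=0$, the Meissner state gives $\EE\le G(0)$. Otherwise take the configuration of Proposition~\ref{upper}(a) with $H=h_*$. Lemma~\ref{logs}, with $t'=|\het|$ for $\Lambda_1$ and $t'=\min(|\he|_g,a^{-2})$ for $\Lambda_2$, gives $\Phi(\bar h)\le T(\bar h)+CR_{ex}$. So $\EE\le G(\bar h)+CR_{ex}$.

The optimality condition for $h_*$ reads
$$\he-h_*=\tfrac12L_1\varsigma e_3+\tfrac12L_2\,\mathbf n,$$
where $\varsigma$ is a subgradient of $|\cdot|$ at $h_{*,3}$, and $\mathbf n$ is the gradient of $|\cdot|_g$ at $h_*$. Since $\bar h_3$ is a nonnegative multiple of $h_{*,3}$, we have $|\bar h_3|-|h_{*,3}|=\varsigma(\bar h_3-h_{*,3})$. Moreover
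$$|\bar h|_g-|h_*|_g\le\mathbf n\cdot(\bar h-h_*)+\frac{|\bar h-h_*|_g^2}{2|h_*|_g}.$$
The linear terms in $G(\bar h)-G(h_*)$ cancel. Using $|\bar h-h_*|^2\le CR(h_*)\le C|h_*|_g$, we find
$$G(\bar h)-G(h_*)\le C\Big(1+\frac{L_2}{|h_*|_g}\Big)|\bar h-h_*|^2\le C(R_{ex}+L_2).$$
Finally, $G(h_*)\le G(0)$ gives $\frac12L_2|h_*|_g\le h_*\cdot\he$. Thus $L_2\le C|\he|_g$, and so $L_2\le CR_{ex}$. We conclude that $\EE\le G(h_*)+CR_{ex}$. Together with \eqref{finlow}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transp}]
Let $G_0(t)$ be the function minimized in the statement, and let $t_*$ be its minimizer. Then $|t_*|\le|\het|$. If $t$ is a nonnegative multiple of $t_*$, then $G_0(t)=G_0(t_*)+\frac12(t-t_*)^2$. The upper bound thus follows from Proposition~\ref{upper}(b) with $H=(\he',t_*)$ and Lemma~\ref{logs}.

For the lower bound, Lemma~\ref{logs} gives, as above,
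$$\tfrac12|\bar h_3|\Lambda_0(|\bar h_3|)-C|\bar h_3|+\tfrac12(\bar h_3-\het)^2\ge G_0(t_*)-C'(1+|\het|).$$
If $|\bar h'|\ge\frac12|\he'|$, we conclude by \eqref{split} and \eqref{lowb}. Otherwise we drop the last term of \eqref{lowb} and use
$$\tfrac12|\bar h'-\he'|^2\ge\tfrac18|\he'|^2\ge\sigma^{-2}-2\sigma^{-4}|\he'|^{-2}.\qedhere$$
\end{proof}

\section{Flux lock-in and the lower critical field}

\subsection{Exact lock-in}

Theorem~\ref{lock} cannot follow from Theorem~\ref{main}, whose remainder is larger than the cost of one pancake per plane. We compare instead with the exact minimum of the two-dimensional problem, so that every error is proportional to the normal flux. The following lemma removes the test field from a line, at a cost linear in that field. We write $V(u)=(1-|u|^2)^2/(4\eps^2)$.

\begin{lem}\label{line}
Let $\sigma/\eps$ be larger than a suitable constant, and let $d_0\ge\ell_0$. Let $u\in H^1_{loc}(\RR)$ satisfy $|u|\le1$ and $u(\cdot+d_0)=e^{i\theta}u$. Let $f\in L^\infty(\RR)$ be real and $d_0$-periodic, and put $e=\frac12|u'-ifu|^2+V(u)$. Then there is $v\in H^1_{loc}(\RR)$, with $|v|\le1$ and the same periodicity as $u$, such that
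$$\int\Big(\frac12|v'|^2+V(v)+\frac4{\sigma^2}|v-u|\Big)\le\int e-\frac12\int_{\{|u|\le1-\eta\}}e+\frac C\sigma\int|f| .$$
Here the integrals are over one period, and $\eta=C\sqrt{\eps/\sigma}$.
\end{lem}

\begin{proof}
Divide the period into equal cells of length $d\in[c\sigma,\sigma]$. Let $y_k$ maximize $|u|$ on the middle third of the $k$th cell, chosen periodically. Put $I_k=[y_k,y_{k+1}]$ and $e_k=\int_{I_k}e$. Then $|I_k|$ is comparable to $\sigma$, and
$$V(u(y_k))\le C(e_{k-1}+e_k)/\sigma .$$
Call $I_k$ {\em heavy} if $e_k\ge M_1/\sigma$, and {\em light} otherwise. On each $I_k$ we define $v$ with the same end values as $u$.

On a heavy interval, let $v$ have an affine phase varying by at most $\pi$. Let its modulus be $1$, except within distance $\eps$ of the ends, where it is affine. The integral over $I_k$ on the left side of the claimed inequality is then at most
$$\frac C\sigma+C\eps\big(V(u(y_k))+V(u(y_{k+1}))\big)\le\frac C{M_1}e_k+\frac{C\eps}\sigma(e_{k-1}+e_k+e_{k+1}).$$
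A light neighbor of $I_k$ has less energy than $I_k$. So the sum over heavy intervals is at most $C(M_1^{-1}+\eps/\sigma)\sum_{\rm heavy}e_k$. We fix $M_1$ large and take $\sigma/\eps$ large, so that this is at most $\frac12\sum_{\rm heavy}e_k$.

On a light interval, $\phi=1-|u|^2$ satisfies $\int\phi^2\le4\eps^2e_k$ and $\int|\phi'|^2\le8e_k$. Hence $\sup\phi^2\le C\eps e_k\le C\eps/\sigma$, and $|u|>1-\eta$ on $I_k$. Let $\vartheta=\int_{I_k}|f|$. Choose $\kappa$ so that $\kappa|I_k|\equiv\int_{I_k}f$ modulo $2\pi$ and $|\kappa||I_k|\le\min(\pi,\vartheta)$. Set
$$v=ue^{-i\chi},\qquad\chi(y)=\int_{y_k}^y(f-\kappa).$$
Then $|v|=|u|$, $|v-u|\le2\vartheta$, and $|v'|=|u'-ifu+i\kappa u|$. The integral over $I_k$ on the left side is therefore at most
$$e_k+|\kappa|\sqrt{2|I_k|e_k}+\tfrac12\kappa^2|I_k|+C\vartheta/\sigma\le e_k+C\vartheta/\sigma .$$
Sum over $k$, noting that $\{|u|\le1-\eta\}$ is contained in the union of the heavy intervals.
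\end{proof}

\begin{proof}[Proof of Theorem~\ref{lock}]
The hypothesis implies $\sigma/\eps\ge e^{2C_*}$. For $C_*$ large, Lemma~\ref{line} thus applies with $\eta\le\frac14$. Write $D=(D_x,D_y)$, and decompose the energy as
\begin{equation}\label{dec}
\frac\LD{|\Omega|}=S+\tfrac12\|D_x\|_2^2+\tfrac12\|h_2\|_2^2+\tfrac12\|h_3-\bar h_3\|_2^2+\tfrac12(\bar h_3-\het)^2,
\end{equation}
where
$$S=\av{\tfrac12|D_y|^2+V+\tfrac12|\delta|^2}+\tfrac12\|h_1-h_{ex,1}\|_2^2 .$$
Let $\EE_\parallel$ be the infimum of $S$ over the configurations that are independent of $x$ and have $A_x=0$. Testing with these gives
\begin{equation}\label{Epar}
\EE\le\EE_\parallel+\tfrac12\het^2 .
\end{equation}

Let $(u_n,A)$ be a minimizer. Proposition~\ref{upper}(b) with $H=(h_{ex,1},0,0)$ gives $\EE\le C\sigma^{-2}+\frac12\het^2$, which is less than $1/(4\eps^2)$ for $C_*$ large. So the $u_n$ do not all vanish identically. Consequently the constant $\omega_2(\cdot+v_3)+\omega_3-\omega_3(\cdot+v_2)-\omega_2$ lies in $2\pi\ZZ$, which means that the periodicity conditions in $y$ and in $n$ are compatible.

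Take $X^1,W^1$ from Lemma~\ref{planes}, with $r_1=\min(\sigma,m_1^{-1/2})$, with $\beta=\|h_3-\bar h_3\|_2$, and with the $\eta$ of Lemma~\ref{line}. For almost every $x_0$ and for $n=1,\dots,N$, remove $A_y$ from the line $\{x=x_0,\ z=z_n\}$ by a gauge change, apply Lemma~\ref{line} with $f=\mu(\rho_n)X^1_y$, and undo the gauge change. Extend the resulting functions $v_n$ to all $n$ using $\omega_3$.

Together with $(0,A_y,A_z)(x_0,\cdot)$, the $v_n$ form a competitor for $\EE_\parallel$. Replacing $u$ by $v$ changes $\frac12|\delta_n|^2$ by at most $2\sigma^{-2}(|v_n-u_n|+|v_{n-1}-u_{n-1}|)$, and Lemma~\ref{line} allows for this. We thus obtain an inequality for almost every $x_0$ which no longer involves $v$. Let $\tilde S$ denote $S$ with $D_y$ replaced by $D_y-W^1_y$. Averaging over $x_0$ and using $\|X^1\|_1\le C\sigma m_1$, we get
\begin{equation}\label{slices}
\tilde S\ge\EE_\parallel+\tfrac12\av{\one_{\{\rho\le1-\eta\}}\big(\tfrac12|D_y-W_y^1|^2+V\big)}-Cm_1 .
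\end{equation}

Put $E''=\av{\one_{\{\rho\le1-\eta\}}(\frac12|D-W^1|^2+V)}$. Since $\frac12\|D\|_2^2=\frac12\|D-W^1\|_2^2+I_1$, relations \eqref{dec} and \eqref{slices} give
$$\EE\ge\EE_\parallel+\tfrac12E''+I_1-Cm_1+\tfrac12\beta^2+\tfrac12(\bar h_3-\het)^2 .$$
We have $\eta\ln(\sigma/\eps)\le C$. So Lemma~\ref{planes} and \eqref{absorb}, with $\widehat W=0$ and $M$ fixed large, give
$$I_1\ge\frac{m_1}2\ln\frac{r_1}\eps-Cm_1-\tfrac12\beta^2-\tfrac12E'' .$$
Also $\ln(r_1/\eps)\ge\ln(\sigma/\eps)-m_1$, because $\sigma\le1$. Altogether,
$$\EE\ge\EE_\parallel+\tfrac12\het^2+m_1\Big(\tfrac12\ln\frac\sigma\eps-C-|\het|\Big),$$
where $C$ does not depend on $C_*$. If $C_*>C$, comparison with \eqref{Epar} forces $m_1=0$.

It follows that $X^1=0$ and $\tilde S=S$. Now \eqref{dec}, \eqref{Epar} and \eqref{slices} show that
$$D_x=0,\qquad h_2=h_3=0,\qquad S=\EE_\parallel,\qquad\av{\one_{\{\rho\le1-\eta\}}V}=0 .$$
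The last identity gives $\rho\ge1-\eta$. Conversely, by \eqref{dec}, any configuration with the first three properties has energy $\EE_\parallel+\frac12\het^2=\EE$ per unit volume. These three properties do not involve $\het$, so neither does the set of minimizers.
\end{proof}

\subsection{The lower critical field}

\begin{proof}[Proof of Theorem~\ref{hc1}]
The Meissner state has energy $\frac12|\he|^2$ per unit volume, and by \eqref{split},
\begin{equation}\label{meis}
\LD/|\Omega|-\tfrac12|\he|^2=\FF+\tfrac12|\bar h|^2-\bar h\cdot\he .
\end{equation}

(i) Since $\Lambda_i(t)\ge\Lambda_i(0)-\frac12\ln_+t$, we have $\Phi(H)\ge T_0(H)-\frac12|H|^2-C|H|$. The hypothesis means that $T_0(H)\ge H\cdot\he+C_1|H|$ for all $H$. By \eqref{lowa}, the right side of \eqref{meis} is then at least $(C_1-C)|\bar h|$. If $C_1>C$, a minimizer must have $\bar h=0$, and hence $\FF=0$.

(ii) Let $k$ be the point of $K_\eps$ nearest to $\he$, and write $\he=k+dH$ with $|H|=1$ and $d\ge C_1$. Then $T_0(H)=k\cdot H$. Proposition~\ref{upper}(a) gives a configuration with $|\bar h-H|\le C/\ell$ and $\FF\le T_0(\bar h)+C$. Both $|k|$ and the Lipschitz constant of $T_0$ are at most $C\lep$. For $C_1$ large, the right side of \eqref{meis} is therefore at most
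$$C+C\lep/\ell-d/2<0 .$$
A configuration with $\bar h=0$ makes \eqref{meis} nonnegative, so it is not a minimizer.
\end{proof}

\end{document}
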